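\documentclass[a4paper,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\mc}{\mathfrak{mc}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\BCH}{\mathrm{BCH}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Com}{\mathit{Com}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
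\newcommand{\Sy}{\mathbb{S}}

\title{The deformation $\infty$-groupoid over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the small model of the deformation $\infty$-groupoid, and the cosimplicial object representing it, by formulas whose denominators depend on the arity but not on the dimension of the simplex. The denominators are optimal at the prime $2$, and optimal below arity $p^p$ at an odd prime $p$. The equivalence with a Deligne--Hinich model is thereby extended from characteristic $0$ to homotopy Lie algebras of class less than $p$ over $\Z_{(p)}$. The same functor integrates powerful $p$-adic homotopy Lie algebras, which need not be nilpotent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Baker--Campbell--Hausdorff series has rational coefficients, but its term of weight $k$ becomes integral after multiplication by
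\[
\mu_k:=\prod_pp^{\lfloor(k-1)/(p-1)\rfloor}\ .
\]
For this reason Lie theory reaches well beyond characteristic $0$. Lazard integrated Lie algebras of class less than $p$ over $\Z_{(p)}$ \cite{Laz54}, and Lie algebras over $\Z_p$ whose bracket is sufficiently divisible by $p$ \cite{Laz65}. We prove the corresponding results for $\sL_\infty$-algebras.

\medskip

In characteristic $0$, a complete $\sL_\infty$-algebra $\g$ is integrated by the Deligne--Hinich $\infty$-groupoid $\MC(\g\widehat\otimes\Omega_\bullet)$ \cite{Hin97}, or by Getzler's subobject $\gamma_\bullet(\g)$ \cite{Get09}. The main theorem of Robert-Nicoud \cite[Thm.~3.3]{RN19} is a natural homotopy equivalence
\begin{equation}\label{eq:RN}
\MC(\g\widehat\otimes\Omega_\bullet)\simeq\MC(\g\otimes C_\bullet)\ .
\end{equation}
Here $C_n$ is the cochain complex of the $n$-simplex, and the structure on the right is transferred along Dupont's contraction. Bandiera \cite{Ban14} showed that the right-hand side is isomorphic to $\gamma_\bullet(\g)$ and is a direct factor of the left-hand side. It is represented by a cosimplicial object, see \cite{RN19,BFMT20} for dg Lie algebras and \cite{RNV20} in general. A natural retraction in the curved case is given in \cite{Get24}.

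\medskip

Neither side of (\ref{eq:RN}) behaves well at a prime $p$, even for algebras of class $2$. On the left, the Poincar\'e lemma fails because $t^p$ is closed modulo $p$. On the right, the transferred product of a vertex with the top cell of $\Delta^n$ has coefficient $1/(n+1)$, so that all primes occur in the denominators already in arity $2$.

We replace the transferred equation by one whose term of arity $k$ has an explicit denominator $\delta_k$, independent of $n$. Its solutions form a simplicial set $R_\bullet(\g)$ with the following properties.
\begin{enumerate}
\item It is a Kan complex, represented by a cosimplicial algebra which is free on the chains of the simplices.
\item In characteristic $0$ it is naturally isomorphic to $\MC(\g\otimes C_\bullet)$.
\item Whenever $m!$ is invertible on the $m$th stage of the filtration of $\g$ for all $m$, it is a natural deformation retract of a Deligne--Hinich model built from strictly commutative forms. This contains (\ref{eq:RN}), and covers all algebras of class less than $p$ over $\F_p$, $\Z/p^r$ or $\Z_{(p)}$.
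\item It is defined on the subalgebra $p\h$ (or $4\h$ if $p=2$) of an \emph{arbitrary} torsion-free, $p$-adically complete $\sL_\infty$-algebra $\h$. For a Lie lattice it is the nerve of Lazard's uniform pro-$p$ group.
\item The denominators of any equation of this kind are multiples of $\mu_k$. We have $v_p(\delta_k)=v_p(\mu_k)$ if $p=2$ or $k<p^p$, and $v_p(\delta_k)\le v_p(\mu_k)+3p^{-p}(k-1)$ in all cases.
\end{enumerate}

The key step is to identify the obstructions to an integral equation with homology classes of the layers of the Goodwillie tower of the $2$-sphere. By the computations of Arone--Mahowald \cite{AM99}, the relevant groups vanish outside a very sparse set of arities.

\medskip

The closest work in positive characteristic is that of Roca i Lucio \cite{Roc23}, from which we take the idea of integrating by means of the Berger--Fresse action on cochains \cite{BF04}. His functor takes as input a \emph{partition} $\sL_\infty$-algebra, which has many more operations than an $\sL_\infty$-algebra. Our problem is to produce such operations from the brackets alone. Constructing models of the simplices by induction, and proving their uniqueness, is a method of \cite{BFMT20} over $\Q$. Filtrations which invert more and more primes come from \cite{Laz54} and from tame homotopy theory \cite{Dwy79,CP84}. To the best of our knowledge, the bound $\delta_k$, and with it points (3)--(5) outside characteristic $0$, are new.

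Two questions are left open. We do not know whether $\mu_k$ itself suffices at odd primes in arities $k\ge p^p$. In the situation of (4), we construct the small model but no model based on commutative forms.

\subsection*{Structure of the paper}

Section \ref{sect:setting} introduces the algebras we integrate and an integral Deligne--Hinich model. The main theorem is stated and proved in Section \ref{sect:main}. Section \ref{sect:properties} treats the Kan property, homotopy groups, homotopy invariance and independence of choices. In Section \ref{sect:Lie} we recover Lazard's groups and deduce the lower bound on the denominators.

\subsection*{Notation and conventions}

We work with $\Z$-graded chain complexes of abelian groups. Operads are dg operads with $\sO(0)=0$ and $\sO(1)=\Z$, and we only specify them in arities $k\ge2$. Their tensor product is taken arity by arity. We write $v_p$ for the $p$-adic valuation.

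We use shifted $\sL_\infty$-algebras: the brackets $\ell_k$ are graded symmetric of degree $-1$, Maurer--Cartan elements have degree $0$, and an ordinary Lie algebra sits in degree $1$. Their operad over $\Z$ is denoted by $\sL$. The complex $\sL(k)$ is free on the rooted trees with $k$ labeled leaves and vertices of arity at least $2$. A tree with $r$ vertices has degree $-r$, so $\sL(k)$ lies in degrees $1-k,\ldots,-1$.

The normalized integral chains of $\Delta^n$ are denoted by $N^n$. The dual complex $C_n$ lies in degrees $-n,\ldots,0$. A simplicial module is called \emph{contractible} if its identity is homotopic to zero through a linear simplicial homotopy.

\section{Lazard algebras and the Deligne--Hinich $\infty$-groupoid}\label{sect:setting}

We first fix the denominators, then describe the algebras which absorb them.

\subsection{Denominators}

A sequence $\kappa=(\kappa_k)_{k\ge1}$ of positive integers is \emph{admissible} if $\kappa_1=1$ and $\kappa_i\kappa_j$ divides $\kappa_{i+j-1}$ for all $i,j$. In that case
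\[
\sL^\kappa(k):=\kappa_k^{-1}\sL(k)\subset\sL(k)\otimes\Q
\]
is an operad. Put $B_2:=\emptyset$, and $B_p:=\{p^j,2p^j\mid j\ge p\}$ for an odd prime $p$. We define $\delta_k$ by
\begin{equation}\label{eq:delta}
v_p(\delta_k):=\sum_{m\in\{p\}\cup B_p}\left\lfloor\frac{k-1}{m-1}\right\rfloor.
\end{equation}
The sequence begins with $1,2,12,24,720,1440$ and agrees with $\mu_k$ for $k\le26$. Only primes $p\le k$ divide $\delta_k$.

Let $n_k:=p$ if $k\in\{p\}\cup B_p$ for some prime $p$, and $n_k:=1$ otherwise. Each summand of (\ref{eq:delta}) is superadditive in $k-1$, vanishes for $k<m$, and equals $1$ for $k=m$. Hence $\delta$ is admissible, and moreover
\begin{equation}\label{eq:jump}
n_k\,\delta_i\delta_j\ \text{ divides }\ \delta_k\qquad\text{if }i,j\ge2\text{ and }i+j-1=k\ .
\end{equation}
For odd $p$ we have $\sum_{m\in B_p}\frac1{m-1}\le\frac32\cdot\frac{27}{26}\sum_{j\ge p}p^{-j}<3p^{-p}$. Therefore
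\begin{equation}\label{eq:slope}
v_2(\delta_k)=k-1\ ,\qquad v_p(\delta_k)\le v_p(\mu_k)+3p^{-p}(k-1)\le\tfrac{11}{18}(k-1)\quad(p\text{ odd}).
\end{equation}

\subsection{Lazard algebras}

\begin{definition}\label{def:complete}
A \emph{complete $\sO$-algebra} is an $\sO$-algebra $V$ with subcomplexes $V=F_1V\supseteq F_2V\supseteq\cdots$ such that $V=\varprojlim V/F_mV$ and
\begin{enumerate}
\item[(i)] an operation of arity at least $2$ with one input in $F_mV$ takes its value in $F_{m+1}V$,
\item[(ii)] for each $m$, all operations of sufficiently large arity take their values in $F_mV$.
\end{enumerate}
Morphisms are continuous strict morphisms. A \emph{Lazard algebra} is a complete $\sL^\delta$-algebra.
\end{definition}

In the following two families, the structure of a Lazard algebra requires no data beyond an ordinary $\sL_\infty$-algebra and its filtration.

\begin{example}[Tame algebras]
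Let $\g$ be an $\sL_\infty$-algebra, complete for a filtration by subcomplexes with $F_1\g=\g$ and $\ell_k(F_{m_1}\g,\ldots,F_{m_k}\g)\subseteq F_{m_1+\cdots+m_k}\g$. We call $\g$ \emph{tame} if each $F_m\g$ is a $\Z[1/m!]$-module, and \emph{rational} if each $F_m\g$ is a $\Q$-vector space. An operation of arity $k$ lands in some $F_m\g$ with $m\ge k$, where one can divide uniquely by $\delta_k$. So tame algebras are Lazard algebras.

The filtered algebras of \cite{RN19} are rational. An $\sL_\infty$-algebra over $\Z_{(p)}$ of class less than $p$, meaning that $\sL(k)$ acts by zero for $k\ge p$, is tame for its lower central series.
\end{example}

\begin{example}[Powerful algebras]\label{ex:powerful}
Let $q:=p$ for odd $p$ and $q:=4$ for $p=2$. Let $\h$ be any $p$-adically complete $\sL_\infty$-algebra over $\Z_p$. Denote by $\h(q)$ the complex $\h$, filtered by $F_m=p^{m-1}\h$, on which $\delta_k^{-1}\tau$ acts as $(q^{k-1}/\delta_k)\tau$ for $\tau\in\sL(k)$. By (\ref{eq:slope}), the valuation of $q^{k-1}/\delta_k$ is positive for $k\ge2$ and tends to infinity. So $\h(q)$ is a Lazard algebra, and we call such algebras \emph{powerful}.

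If $\h$ is torsion-free, then $\h(q)$ is isomorphic to the subalgebra $q\h$. Every torsion-free, $p$-adically complete dg Lie algebra with $[\g,\g]\subseteq q\g$ is of this form.
\end{example}

\subsection{An integral Deligne--Hinich model}

Let $1_C\in C_n$ be the constant $0$-cochain. Consider the simplicial commutative dg algebra
\[
S_\bullet:=\mathrm{Sym}(C_\bullet\otimes\Q)/(1_C-1)\ .
\]
The Whitney forms define a morphism from $S_\bullet$ to the algebra $\Omega_\bullet$ of rational polynomial forms. We treat the two algebras together, with the following notation.
\begin{itemize}
\item For $A=S_\bullet$, put $\Lambda_m:=\Z[1/m!]$ and let $A^{(m)}$ be the $\Lambda_m$-span of the products of at most $m$ elements of $C_\bullet$. The algebra $\g$ is assumed to be tame.
\item For $A=\Omega_\bullet$, put $\Lambda_m:=\Q$ and $A^{(m)}:=\Omega_\bullet$. The algebra $\g$ is assumed to be rational.
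\end{itemize}
In both cases $A^{(m)}A^{(m')}\subseteq A^{(m+m')}$. If the filtration of $\g$ is finite, let $\g\boxtimes A$ be the quotient of $\bigoplus_{m\ge1}F_m\g\otimes A^{(m)}$ which identifies the two images of each $F_{m+1}\g\otimes A^{(m)}$. In general, put $\g\boxtimes A:=\varprojlim_r(\g/F_r\g)\boxtimes A$. This is a simplicial $\sL_\infty$-algebra. The operation $\ell_k/k!$ is defined on it, since one can divide by $k!$ in $A^{(m)}$ for $m\ge k$.

\begin{definition}
The \emph{Deligne--Hinich $\infty$-groupoid} $\MC(\g\boxtimes A)$ is the simplicial set of elements $b$ of degree $0$ such that $db+\sum_{k\ge2}\frac1{k!}\ell_k(b,\ldots,b)=0$.
\end{definition}

Since $\g\boxtimes\Omega_\bullet=\g\widehat\otimes\Omega_\bullet$, the case $A=\Omega_\bullet$ is Hinich's simplicial set.

\section{Main Theorem}\label{sect:main}

We recall the formalism of universal equations and the homology computations we need, and then state and prove the main result.

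\subsection{Reminder on universal Maurer--Cartan equations}

What follows is a version of the calculus of operadic twisting morphisms in which no factorials appear. For an operad $\sO$, let
\[
\widehat\sO(x):=\prod_{k\ge1}\sO(k)_{\Sy_k}
\]
be the free complete algebra on a generator $x$ of degree $0$. We call $k$ the \emph{weight}, and write $d$ for the differential induced by that of $\sO$. An element is \emph{decomposable} if it is a sum of composites of two operations of arity at least $2$.

An element $\Phi=\sum_{k\ge2}\Phi_k$ of degree $-1$ determines an operator $\partial_\Phi$, the sum of $d$ and of the continuous derivation sending $x$ to $-\Phi$. The square of $\partial_\Phi$ is a derivation, and the component of weight $k$ of $\partial_\Phi^2x$ is
\begin{equation}\label{eq:square}
-d\Phi_k+o_k\ ,
\end{equation}
where $o_k$ is a sum of composites of $\Phi_i$ and $\Phi_j$ with $i,j\ge2$ and $i+j-1=k$.

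\begin{definition}
We call $\Phi$ a \emph{Maurer--Cartan series} for $\sO$ if $\partial_\Phi^2=0$. For a complete $\sO$-algebra $V$ we then put
\[
\MC_\Phi(V):=\{b\in V_0\mid db+\Phi(b)=0\}\ .
\]
\end{definition}

The basic example is $\Phi^{\mathrm{st}}:=\sum_{k\ge2}\frac1{k!}\ell_k(x,\ldots,x)$, for $\sL$ with $k!$ inverted in arity $k$. Series can be pushed forward along morphisms of operads.

For $b\in V_0$, let $\ev_b:\widehat\sO(x)\to V$ be the morphism of graded algebras sending $x$ to $b$. Then $d\,\ev_b-\ev_b\partial_\Phi$ is a derivation along $\ev_b$ which sends $x$ to the \emph{curvature} $c(b):=db+\Phi(b)$. So $b\in\MC_\Phi(V)$ exactly when $\ev_b$ is a chain map. Applying this derivation to $\Phi$ and using $\partial_\Phi\Phi=0$ gives the \emph{Bianchi identity}
\begin{equation}\label{eq:bianchi}
dc(b)=\Phi'_b(c(b))\ ,
\end{equation}
whose right-hand side is a sum of operations of arity at least $2$, each having $c(b)$ as one of its inputs.

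Two series $\Phi,\Psi$ are \emph{conjugate} if $\partial_\Phi=\theta^{-1}\partial_\Psi\theta$ for a continuous automorphism $\theta$ of the graded algebra $\widehat\sO(x)$ with $\theta(x)=x+(\text{weight}\ge2)$. In that case $b\mapsto\ev_b(\theta x)$ is a natural bijection $\MC_\Psi(V)\to\MC_\Phi(V)$.

\begin{lemma}\label{lem:conj}
Suppose that two Maurer--Cartan series $\Phi,\Psi$ agree in weights less than $k$. Then $\Psi_k-\Phi_k$ is a cycle. If it equals $d\psi$, then the conjugate of $\Psi$ by $x\mapsto x+\psi$ agrees with $\Phi$ in weights at most $k$, and differs from $\Psi$ by decomposables in higher weights.

In particular, two series $\Phi,\Psi$ are conjugate if $\Phi_2,\Psi_2$ are homologous and $H_{-1}(\sO(k)_{\Sy_k})=0$ for all $k\ge3$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{eq:square}). If $\theta(x)=x+\psi$, then $\theta^{-1}\partial_\Psi\theta(x)=-\Psi+d\psi$ up to decomposables of weight greater than $k$, which is the second claim. For the last one we iterate. The composite of the automorphisms converges, as the $k$th is the identity modulo weights at least $k$.
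\end{proof}

An \emph{augmentation} of an operad $\sQ$ is a morphism $\varepsilon$ to the commutative operad $\Com_\Q$ with components $\Q$. A series for $\sL^\kappa\otimes\sQ$ is \emph{normalized} if $\varepsilon(\Phi_2)=\frac12\ell_2(x,x)$. We need two augmented operads.
\begin{itemize}
\item For a subring $\Lambda\subseteq\Q$, the \emph{Eilenberg--Zilber operad} $\sZ_\Lambda$ \cite{HS87} consists of the simplicial linear maps $C_\bullet^{\otimes k}\to C_\bullet\otimes\Lambda$ of all degrees. The augmentation is restriction to simplicial degree $0$. We write $\sZ:=\sZ_\Z$.
\item The \emph{Barratt--Eccles operad} $\sE$ has as $\sE(k)$ the normalized bar resolution of $\Z$ by free $\Z[\Sy_k]$-modules. There is a morphism of augmented operads $\sE\to\sZ$ sending the identity permutation $e\in\sE(2)_0$ to the cup product \cite{BF04}.
\end{itemize}

\subsection{Reminder on the Lie representations}

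The homology of $\sL(k)$ is concentrated in degree $1-k$, where it is the integral Lie representation twisted by the sign \cite{Fre04}. We denote this module by $M_k$. It is free over $\Z[\Sy_{k-1}]$. The free graded Lie algebra over $\Q$ on an odd generator lives in weights $1$ and $2$, so that
\begin{equation}\label{eq:rational}
(M_k\otimes\Q)_{\Sy_k}=0\qquad\text{for }k\ge3\ .
\end{equation}
The $k$th Goodwillie derivative $\partial_k$ of the identity of pointed spaces has the same homology as $\sL(k)$, as a graded $\Sy_k$-module \cite{AM99,Chi05}. Put
\[
D_k(X):=(\partial_k\wedge X^{\wedge k})_{h\Sy_k}\qquad\text{and}\qquad\fa_k:=(\sL(k)\otimes\sE(k))_{\Sy_k}\ .
\]
Then $\fa_k$ is a complex of finitely generated free abelian groups. Since $\Sy_k$ acts trivially on the homology of $(S^2)^{\wedge k}$, we have
\begin{equation}\label{eq:goodwillie}
H_i(\fa_k)\cong H_{i+k-1}(\Sy_k;M_k)\cong H_{i+2k}(D_k(S^2))\ ,
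\end{equation}
and likewise with coefficients in $\F_p$.

\begin{theorem}[Arone--Mahowald]\label{thm:AM}
Let $p$ be an odd prime and $l\ge1$.
\begin{enumerate}
\item \cite[Thms.~3.13, 3.16, 3.17]{AM99}: The spectrum $D_k(S^{2l-1})$ is $p$-locally trivial unless $k$ is a power of $p$. For $j\ge1$, the homology $H_*(D_{p^j}(S^{2l-1});\F_p)$ has a basis indexed by the sequences $(\epsilon_1,s_1,\ldots,\epsilon_j,s_j)$ with
\[
\epsilon_r\in\{0,1\}\ ,\qquad s_j\ge l\ ,\qquad s_r>ps_{r+1}-\epsilon_{r+1}\ .
\]
Such a sequence has degree $2l-1+\sum_r(2(p-1)s_r-\epsilon_r-1)$. This homology is free over the exterior algebra on the Bockstein.
\item \cite[Sect.~4.2]{AM99}: There is a $p$-local cofiber sequence
\[
D_k(S^1)\longrightarrow\Sigma^{-1}D_k(S^2)\longrightarrow\Sigma^{-1}D_{k/2}(S^3)\ ,
\]
where the last term is trivial for odd $k$.
\item \cite{AM99}, \cite[Thm.~1.5.1]{Beh12}: The homology $H_*(D_k(S^n);\F_2)$ vanishes unless $k=2^j$. In that case it has a basis indexed by the sequences $(s_1,\ldots,s_j)$ with $s_j\ge n$ and $s_r\ge2s_{r+1}+1$, of degree $n+\sum_r(s_r-1)$.
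\end{enumerate}
\end{theorem}

\subsection{Statement of the main theorem}

If $\g$ is a Lazard algebra, then $\g\otimes C_\bullet$ is a simplicial complete $(\sL^\delta\otimes\sZ)$-algebra.

\begin{theorem}\label{thm:main}
There is a normalized Maurer--Cartan series $\Phi$ for $\sL^\delta\otimes\sZ$. The resulting functor
\[
R_\bullet(\g):=\MC_\Phi(\g\otimes C_\bullet)
\]
from Lazard algebras to simplicial sets has the following properties.
\begin{enumerate}
\item There is a cosimplicial Lazard algebra $\mc^\bullet$, with $\mc^n$ free on $N^n$ as a complete graded algebra, and a natural isomorphism $R_\bullet(\g)\cong\hom(\mc^\bullet,\g)$.
\item Let $\g$ be tame and $A=S_\bullet$, or let $\g$ be rational and $A=\Omega_\bullet$. There is a natural isomorphism
\[
\MC(\g\boxtimes A)\cong R_\bullet(\g)\times W_\bullet(\g)\ ,
\]
where $W_\bullet(\g)$ is a naturally contractible simplicial abelian group. In particular, $R_\bullet(\g)$ is a natural strong deformation retract of $\MC(\g\boxtimes A)$.
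\item If $\g$ is rational, then $R_\bullet(\g)$ is naturally isomorphic to the simplicial set $\MC(\g\otimes C_\bullet)$ of \cite{RN19}.
\end{enumerate}
\end{theorem}

\subsection{Proof of the main theorem}

We begin with the obstruction groups. The group $H_{-2}(\fa_k)$ governs the existence of $\Phi$, and $H_{-1}(\fa_k)$ its uniqueness. Let $n'_k:=p$ if $k\in B_p\cup\{2p^{p-1}\}$ for an odd prime $p$, let $n'_4:=4$, and let $n'_k:=1$ otherwise.

\begin{lemma}\label{lem:obstruction}
For $k\ge3$ we have $n_kH_{-2}(\fa_k)=0$ and $n'_kH_{-1}(\fa_k)=0$.
\end{lemma}

\begin{proof}
The groups $H_i(\fa_k)$ are finite by (\ref{eq:rational}) and (\ref{eq:goodwillie}), so we can work at one prime at a time. If $H_i(\fa_k)$ has $p$-torsion, then $H_*(\fa_k\otimes\F_p)$ is nonzero in both degrees $i$ and $i+1$.

\medskip

\textit{The prime $2$.} By Theorem \ref{thm:AM}(3) we may assume that $k=2^j$ with $j\ge2$. The sequence of lowest degree for $S^2$ is $s_r=3\cdot2^{j-r}-1$, of degree $3\cdot2^j-1-2j$. Hence the mod $2$ homology of $\fa_k$ starts in degree $2^j-1-2j$. This number is $-1$ for $j=2$ and is positive for $j\ge3$. So the only group under consideration which can have $2$-torsion is $H_{-1}(\fa_4)=H_2(\Sy_4;M_4)$. It is killed by $4$, by the transfer to $\Sy_3$, over which $M_4$ is free.

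\medskip

\textit{Odd primes.} By Theorem \ref{thm:AM}(1) and (2) we may assume that $k=p^j$ or $k=2p^j$ with $j\ge1$. Then $D_k(S^2)$ is $p$-locally $\Sigma D_{p^j}(S^1)$ or $D_{p^j}(S^3)$, respectively. By freeness over the Bockstein, its $p$-local homology is killed by $p$. This settles the case $j\ge p$.

Now let $1\le j\le p-1$. Write $s_r=lp^{j-r}+t_r$, with $l=1$ in the first case and $l=2$ in the second. The conditions on the sequence become $t_j\ge0$ and $t_r>pt_{r+1}-\epsilon_{r+1}$, so all $t_r$ are nonnegative. Put
\[
\sigma:=\sum_{r=1}^j\big(2(p-1)t_r-\epsilon_r-1\big)\ .
\]
The sequence has degree $2lp^j-1+\sigma$. By (\ref{eq:goodwillie}), the corresponding class in $H_*(\fa_k\otimes\F_p)$ has degree $\sigma$ if $k=p^j$, and degree $\sigma-1$ if $k=2p^j$.

If all $t_r$ vanish, then $\epsilon_2=\cdots=\epsilon_j=1$, so $\sigma\in\{-2j,1-2j\}$. Otherwise $\sigma\ge2(p-1)-2j\ge0$. Thus $\sigma=-1$ can only occur for $j=1$, and $\sigma=0$ only for $j=p-1$. As $p\ge3$, the two values never occur for the same $j$.

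For $k=p^j$, torsion in $H_{-2}$ requires $\sigma=-1$, hence $k=p$. Torsion in $H_{-1}$ requires both values, which is impossible. For $k=2p^j$, torsion in $H_{-2}$ requires both values, which is again impossible. Torsion in $H_{-1}$ requires $\sigma=0$, hence $k=2p^{p-1}$.
\end{proof}

\begin{proposition}\label{prop:existence}
There is a Maurer--Cartan series $\Phi$ for $\sL^\delta\otimes\sE$ with $\Phi_2=\frac12(\ell_2\otimes e)(x,x)$.
\end{proposition}

\begin{proof}
The component of weight $k$ of the free algebra on $x$ is the lattice $\delta_k^{-1}\fa_k\subset\fa_k\otimes\Q$. The prescribed element $\Phi_2$ is a cycle of $\delta_2^{-1}\fa_2$.

Let $k\ge3$. Suppose that $\Phi_2,\ldots,\Phi_{k-1}$ have been chosen so that the operator $\partial$ attached to their sum satisfies $\partial^2x=0$ in weights less than $k$. The component of weight $k$ of $\partial^2x$ is then $o_k$. The derivation $\partial^2$ raises weights by at least $k-1$, and $\partial x$ has weight at least $2$. Hence the component of weight $k$ of the identity $\partial(\partial^2x)=\partial^2(\partial x)$ reads $do_k=0$.

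A composite of $\Phi_i$ and $\Phi_j$ lies in $(\delta_i\delta_j)^{-1}\fa_k$. By (\ref{eq:jump}), we can therefore write $o_k=n_ko'$ with $o'\in\delta_k^{-1}\fa_k$. As this complex is torsion-free, $o'$ is a cycle of degree $-2$. By Lemma \ref{lem:obstruction}, there is an element $\Phi_k\in\delta_k^{-1}\fa_k$ with $d\Phi_k=n_ko'=o_k$. In view of (\ref{eq:square}), this completes the inductive step.
\end{proof}

We fix such a series, and also write $\Phi$ for its image under $\sE\to\sZ$. To compare it with other equations, we use the fact that there is essentially one normalized series once $k!$ is inverted in arity $k$.

\begin{lemma}\label{lem:rigid}
Let $\sQ$ be an augmented operad. Suppose that for each $k\ge2$ there is a ring $\Z[1/k!]\subseteq\Lambda_k\subseteq\Q$ such that $\sQ(k)$ is a complex of $\Lambda_k$-modules and $\varepsilon$ is a quasi-isomorphism $\sQ(k)\to\Lambda_k$. Then any two normalized Maurer--Cartan series for $\sL\otimes\sQ$ are conjugate.
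\end{lemma}

\begin{proof}
Taking $\Sy_k$-coinvariants is exact over $\Lambda_k$. So $\varepsilon$ identifies the homology of $(\sL(k)\otimes\sQ(k))_{\Sy_k}$ with $(M_k\otimes\Lambda_k)_{\Sy_k}$. This module is torsion-free, being a summand of $M_k\otimes\Lambda_k$, and thus vanishes for $k\ge3$ by (\ref{eq:rational}). For $k=2$ the identification shows that the quadratic terms of normalized series are homologous. Now apply Lemma \ref{lem:conj}.
\end{proof}

The next lemma is the usual argument by acyclic models, compare \cite{HS87}.

\begin{lemma}\label{lem:models}
Let $\Lambda\subseteq\Q$ be a subring and $k\ge1$. Each graded piece of $(N^\bullet)^{\otimes k}\otimes\Lambda$ is a projective cosimplicial $\Lambda$-module whose dual is contractible. For $k\ge2$, the map $\varepsilon:\sZ_\Lambda(k)\to\Lambda$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Under the Dold--Kan correspondence, the piece of degree $r$ of $N^\bullet$ corresponds to the complex $\Z\xrightarrow{=}\Z$ in degrees $r,r+1$. By the Eilenberg--Zilber and K\"unneth theorems, a tensor product of such pieces with $\Lambda$ corresponds to an acyclic complex of finitely generated free $\Lambda$-modules. This is a direct sum of complexes $\Lambda\xrightarrow{=}\Lambda$, which gives the first claim.

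By duality, $\sZ_\Lambda(k)$ is the complex of cosimplicial maps $\hom(N^\bullet,(N^\bullet)^{\otimes k}\otimes\Lambda)$. As $N^\bullet$ is a bounded below complex of projectives, we may replace the target by the quasi-isomorphic constant module $\Lambda$. Finally, $\hom(N^\bullet,\Lambda)=\Lambda$.
\end{proof}

This gives an integral substitute for Dupont's contraction.

\begin{lemma}\label{lem:split}
Let $A$ be $S_\bullet$ or $\Omega_\bullet$. There are simplicial subcomplexes of $\Lambda_j$-modules $K_j\subseteq A^{(j)}$ such that
\[
A^{(m)}=\Lambda_mC_\bullet\oplus\Lambda_mK_1\oplus\cdots\oplus\Lambda_mK_m\qquad\text{for all }m\ge1\ .
\]
Each $K_j$ has a contracting chain homotopy which commutes with the simplicial operators, and each graded piece of $K_j$ is a contractible simplicial module.
\end{lemma}

\begin{proof}
For $\Omega_\bullet$, let $K_1$ be the kernel of integration $\Omega_\bullet\to C_\bullet\otimes\Q$, and let $K_j=0$ for $j\ge2$. The chain homotopy is Dupont's \cite{Dup76}, and the graded pieces of $\Omega_\bullet$ are contractible by \cite[Sect.~1]{BG76}.

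For $S_\bullet$, let $K_1=0$. Since $1_C$ is part of a basis of $C_n$, the algebra $S_n$ is free graded commutative on the remaining basis elements. It follows that multiplication is an isomorphism
\[
(C_\bullet^{\otimes m}\otimes\Lambda_m)_{\Sy_m}\cong A^{(m)}\ ,
\]
and that $\Lambda_mA^{(m-1)}\subseteq A^{(m)}$ is a split inclusion of graded modules in each simplicial degree. Both sides have homology $\Lambda_m\cdot1$, because $m!$ is invertible.

The $\Lambda_m$-linear dual of this inclusion is therefore a surjective quasi-isomorphism of bounded below complexes of cosimplicial modules. Their terms are projective by Lemma \ref{lem:models}, as symmetric powers are summands of tensor powers. The kernel is then a bounded below acyclic complex of projectives, so it has a contracting chain homotopy, and the surjection splits as a map of complexes. Dualizing back gives a complement $K_m$ with its chain homotopy. Its graded pieces are summands of those of $C_\bullet^{\otimes m}\otimes\Lambda_m$, hence contractible.
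\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The series $\Phi$ is provided by Proposition \ref{prop:existence}.

\medskip

(1) Let $\mc^n:=\prod_k(\sL^\delta(k)\otimes(N^n)^{\otimes k})_{\Sy_k}$, filtered by weight, and let $u\in N^n\otimes C_n\subset\mc^n\otimes C_n$ be the canonical element. Since $C_n$ is free of finite rank, the equation $du+\Phi(u)=0$ prescribes the value of a differential $d_{\mc}$ on each generator. We extend it by the Leibniz rule. Then $\ev_u$ intertwines $\partial_\Phi$ with the operator $d$ on $\mc^n\otimes C_n$. Hence $(d_{\mc}^2\otimes1)u=\ev_u(\partial_\Phi^2x)=0$, and so $d_{\mc}^2=0$.

By Definition \ref{def:complete}(ii), continuous morphisms of graded algebras $f:\mc^n\to\g$ correspond bijectively to elements $b=(f\otimes1)u$ of $(\g\otimes C_n)_0$. Such an $f$ commutes with the differentials exactly when $db+\Phi(b)=0$. The Yoneda lemma supplies the cosimplicial structure.

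\medskip

(2) Lemma \ref{lem:split} gives a simplicial inclusion $\iota:C_\bullet\otimes\Q\to A$, a simplicial projection $\pi$ with $\pi\iota=1$, and a simplicial chain homotopy $\eta$ between $\iota\pi$ and $1$. We have $\pi(A^{(m)})=\Lambda_mC_\bullet$ and $\eta(A^{(m)})\subseteq A^{(m)}$.

For $k\ge2$, let $\sQ(k)$ be the complex of simplicial $\Q$-linear maps $A^{\otimes k}\to A$ which send $A^{(m_1)}\otimes\cdots\otimes A^{(m_k)}$ into $A^{(m_1+\cdots+m_k)}$ for all $m_1,\ldots,m_k\ge1$. These complexes form an operad, augmented by restriction to simplicial degree $0$, and $\g\boxtimes A$ is a simplicial complete $(\sL\otimes\sQ)$-algebra. As $\sQ(k)$ consists of $\Lambda_k$-modules, we have $\sL^\delta\otimes\sQ=\sL\otimes\sQ$.

The map $\sQ(k)\to\sZ_{\Lambda_k}(k)$ given by $f\mapsto\pi f\iota^{\otimes k}$ has the section $f\mapsto\iota f\pi^{\otimes k}$. It is a homotopy equivalence, with homotopy built from $\eta$. By Lemma \ref{lem:models}, the operad $\sQ$ thus satisfies the hypotheses of Lemma \ref{lem:rigid}.

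We now have two normalized series for $\sL\otimes\sQ$. The first is $\Phi^{\mathrm{st}}$, combined with the multiplication of $A$. Its solutions in $\g\boxtimes A$ form $\MC(\g\boxtimes A)$. The second is the image of $\Phi$ under the morphism of operads $\sZ\to\sQ$ given by $f\mapsto\iota f\pi^{\otimes k}$ in arities $k\ge2$. Its equation is $db+\iota\Phi(\pi b)=0$. By Lemma \ref{lem:split}, there is a decomposition of simplicial complexes
\[
\g\boxtimes A=(\g\otimes C_\bullet)\oplus K(\g)\ ,\qquad K(\g):=\varprojlim_r\bigoplus_{j<r}(F_j\g/F_r\g)\otimes K_j\ .
\]
So the solutions of the second equation form $R_\bullet(\g)\times W_\bullet(\g)$, where $W_\bullet(\g)$ is the group of cycles of degree $0$ in $K(\g)$. The two series are conjugate by Lemma \ref{lem:rigid}. This gives the required isomorphism, which is simplicial and natural in $\g$.

Both kinds of homotopies in Lemma \ref{lem:split} are linear, so they pass to $K(\g)$, naturally in $\g$. Thus the degree $1$ part $K(\g)_1$ is a contractible simplicial group. Since $d\eta$ is the identity on cycles, $W_\bullet(\g)$ is a retract of $K(\g)_1$, and is contractible as well.

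\medskip

(3) The brackets transferred along Dupont's contraction are sums, over trees, of an operation of $\g$ tensored with an element of $\sZ_\Q$. These formulas define a morphism of operads $\sL\to\sL\otimes\sZ_\Q$. The image of $\Phi^{\mathrm{st}}$ is a normalized series whose solutions form the simplicial set of \cite{RN19}. It is conjugate to the image of $\Phi$ by Lemmas \ref{lem:rigid} and \ref{lem:models}.
\end{proof}

\section{Properties and comparison}\label{sect:properties}

We show that the basic properties of $\gamma_\bullet$ hold for $R_\bullet$ on all Lazard algebras, including the powerful ones. In characteristic $0$, the next three propositions go back to Getzler \cite{Get09}, Berglund \cite{Ber15} and Dolgushev--Rogers \cite{DR15}, respectively.

\subsection{Properties of $R_\bullet(\g)$}

\begin{proposition}\label{prop:kan}
Let $n\ge1$. Taking the coefficient of the top cell is a bijection from the set of fillers of a horn $\Lambda^n_i\to R_\bullet(\g)$ to $\g_n$. Consequently $R_\bullet(\g)$ is a Kan complex, and $R_\bullet$ sends surjections to Kan fibrations.
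\end{proposition}

\begin{proof}
Let $\omega,\omega'\in C_n$ be dual to the top cell and to the $i$th face, so that $d\omega'=\pm\omega$. The elements of $(\g\otimes C_n)_0$ which extend the horn are
\[
b=b_0+y\otimes\omega+z\otimes\omega'\ ,\qquad y\in\g_n\ ,\quad z\in\g_{n-1}\ ,
\]
where $b_0$ is the extension by zero. The curvature $c(b)$ vanishes on the horn, so it only involves $\omega$ and $\omega'$.

Fix $y$. The coefficient of $\omega$ in $c(b)$ is $\pm z+\varphi(z)$, where $\varphi(z)$ is the sum of a constant and of the coefficient of $\omega$ in $\Phi(b)$. By Definition \ref{def:complete}(i), if $z-z'\in F_m\g$ then $\varphi(z)-\varphi(z')\in F_{m+1}\g$. By completeness, exactly one $z$ makes this coefficient vanish.

For that $z$ we have $c(b)=w\otimes\omega'$. Comparing coefficients of $\omega$ in (\ref{eq:bianchi}) shows that $w\in F_m\g$ implies $w\in F_{m+1}\g$. Hence $w=0$, and $b$ is a filler. To lift a filler along a surjection, lift its top coefficient and use uniqueness.
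\end{proof}

\begin{proposition}
The vertices of $R_\bullet(\g)$ are the elements $\alpha\in\g_0$ with $d\alpha+\sum_{k\ge2}\frac1{k!}\ell_k(\alpha,\ldots,\alpha)=0$. For $n\ge2$ there is a natural isomorphism of groups $\pi_n(R_\bullet(\g),0)\cong H_n(\g)$.
\end{proposition}

\begin{proof}
The equation for vertices is given by $\varepsilon(\Phi)$. Over $\Q$, this series is conjugate to $\Phi^{\mathrm{st}}$ by Lemma \ref{lem:rigid}. Since $\sL(k)_0=0$ for $k\ge2$, the two are equal. The equality holds integrally, because $\sL^\delta(k)_{\Sy_k}$ is infinite cyclic in degree $-1$.

Let $r\in\{n,n+1\}$, and let $b\in(\g\otimes C_r)_0$ vanish on all faces of dimension less than $n$. Its coefficients have degree at least $n$. So the coefficients of $\Phi_k(b)$ have degree at least $kn+1-k\ge n+1$. But the coefficients of an element of $(\g\otimes C_r)_{-1}$ have degree at most $n$. Thus $\Phi(b)=0$. The simplices which define $\pi_n$ and its group law are therefore the same as in the Dold--Kan simplicial group of the complex $\g$, whose $n$th homotopy group is $H_n(\g)$.
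\end{proof}

\begin{proposition}
Let $f:\g\to\g'$ be a morphism of Lazard algebras which preserves the filtrations and is a quasi-isomorphism on each quotient $F_m/F_{m+1}$. Then $R_\bullet(f)$ is a weak equivalence.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:kan}, $R_\bullet(\g)$ is the limit of the tower of fibrations of Kan complexes $R_\bullet(\g/F_r\g)$. So we may assume that $F_{r+1}=0$ in both algebras and argue by induction on $r$, the case $r=0$ being trivial.

Let $J:=F_r\g$. All operations of arity at least $2$ vanish when one input is in $J$. Hence the cone $\tilde\g:=\g\oplus sJ$ of the inclusion is a Lazard algebra, with these operations extended by zero and with $sJ$ placed in $F_r$. It has two natural surjections
\[
\g/J\longleftarrow\tilde\g\longrightarrow sJ\ .
\]
The second induces a fibration whose fiber over $0$ is $R_\bullet(\g)$.

We claim that the first induces a trivial fibration. Its kernel $\tilde J=J\oplus sJ$ is acyclic. Given compatible maps $\partial\Delta^n\to R_\bullet(\tilde\g)$ and $\Delta^n\to R_\bullet(\g/J)$, choose $b\in(\tilde\g\otimes C_n)_0$ inducing both. Then $c(b)$ lies in $\tilde J\otimes\omega$, and it is a cycle by (\ref{eq:bianchi}). Subtracting from $b$ a primitive in $\tilde J\otimes\omega$ does not change $\Phi(b)$, and so solves the lifting problem.

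By induction, $f$ therefore induces a weak equivalence on the total spaces $R_\bullet(\tilde\g)$. It also does on the bases $R_\bullet(sJ)$, which are Dold--Kan simplicial groups. Hence it does on the fibers.
\end{proof}

In particular, a strict quasi-isomorphism $\h\to\h'$ of torsion-free, $p$-adically complete $\sL_\infty$-algebras induces a weak equivalence $R_\bullet(q\h)\to R_\bullet(q\h')$.

\subsection{Comparison of different choices}

\begin{proposition}
On tame algebras, and on the powerful algebras $\h(q)$, the functor $R_\bullet$ is independent of the series chosen in Proposition \ref{prop:existence}, up to an isomorphism natural in $\g$, respectively in $\h$.
\end{proposition}

\begin{proof}
For tame algebras, apply Lemma \ref{lem:rigid} to the operad with components $\sE(k)\otimes\Z[1/k!]$.

For powerful algebras, put
\[
\delta'_k:=\delta_k\prod_{m\ge3}(n'_m)^{\lfloor(k-1)/(m-1)\rfloor}\ .
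\]
This sequence is admissible. As in (\ref{eq:jump}), $\delta'_k$ is divisible by $n'_k\delta_k$, and by $n'_k\delta'_i\delta'_j$ whenever $i,j\ge2$ and $i+j-1=k$. We have $v_2(\delta'_k)\le\frac53(k-1)$, and for odd $p$
\[
v_p(\delta'_k)\le\Big(\frac1{p-1}+6p^{-p}+\frac1{2p^{p-1}-1}\Big)(k-1)\le\tfrac45(k-1)\ .
\]
So $\h(q)$ is a complete $\sL^{\delta'}$-algebra, exactly as in Example \ref{ex:powerful}.

Let $\Phi,\Psi$ be two choices, and run the induction of Lemma \ref{lem:conj} in $\sL^{\delta'}\otimes\sE$. The cycle met in weight $k\ge3$ is the sum of an element of $\delta_k^{-1}\fa_k$ and of decomposables. It is therefore $n'_k$ times a cycle of $(\delta'_k)^{-1}\fa_k$, and so a boundary by Lemma \ref{lem:obstruction}. Hence $\Phi$ and $\Psi$ are conjugate for $\sL^{\delta'}\otimes\sE$.
\end{proof}

\subsection{Comparison with the associative case}

For an associative algebra, the cup product defines a Maurer--Cartan simplicial set without any denominators, see for example \cite{KW21}. Our functor recovers it from the commutator bracket alone.

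\begin{proposition}
Let $U$ be a $p$-adically complete dg associative $\Z_p$-algebra, and let $\h$ be its shifted commutator Lie algebra. There is a natural isomorphism
\[
R_\bullet(\h(q))\cong\{b\in(U\otimes C_\bullet)_{-1}\mid db+q\,b^2=0\}\ .
\]
\end{proposition}

\begin{proof}
Let $\mathscr A$ be the shifted associative operad, with generator $m$ of degree $-1$. The commutator is the morphism $\sL\to\mathscr A$ sending $\ell_2$ to $m+m^{(12)}$ and the higher brackets to zero. Put $\sO(k):=\delta_k^{-1}\mathscr A(k)\otimes\sE(k)$. As in Example \ref{ex:powerful}, $\h(q)\otimes C_\bullet$ is a complete $\sO$-algebra.

The module $\mathscr A(k)$ is free of rank one over $\Z[\Sy_k]$, so the homology of $\sO(k)_{\Sy_k}$ is concentrated in degree $1-k$. By associativity, $\Psi:=(m\otimes e)(x,x)$ is a Maurer--Cartan series, and its solutions form the right-hand side. The image of $\Phi_2$ is $\frac12(m\otimes(e+e^{(12)}))(x,x)$, which is homologous to $\Psi$. We conclude by Lemma \ref{lem:conj}.
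\end{proof}

\section{The case of Lie algebras}\label{sect:Lie}

We now specialize to ordinary Lie algebras, placed in degree $1$. This identifies $R_\bullet$ as an extension of Lazard's constructions, and it shows that little room is left in (\ref{eq:delta}).

\subsection{Lazard's groups}

Write $\BCH=\sum_k\BCH_k$ for the Baker--Campbell--Hausdorff series. We use the following known fact \cite{Get09,Ban14}, \cite[Sect.~5.3]{RNV20}. For a complete rational Lie algebra $\g$, the simplicial set $\MC(\g\otimes C_\bullet)$ is the nerve of the group $(\g,\BCH)$, an edge being identified with its coefficient. The sign in the identification of $\ell_2$ with the Lie bracket is chosen so that one gets this group rather than its opposite.

\begin{lemma}\label{lem:bch}
Let $\kappa$ be admissible, and let $\Psi$ be any normalized Maurer--Cartan series for $\sL^\kappa\otimes\sZ$. For a complete $\sL^\kappa$-algebra $\g$ concentrated in degree $1$, the simplicial set $\MC_\Psi(\g\otimes C_\bullet)$ is the nerve of a group with underlying set $\g$. Its law is a universal series $\sum_k\kappa_k^{-1}\tau_k(a,b)$, where $\tau_k$ is an integral combination of iterated binary brackets whose image in the free Lie ring is $\kappa_k\BCH_k$.
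\end{lemma}

\begin{proof}
The proof of Proposition \ref{prop:kan} applies to $\Psi$ without change. There is one vertex, the edges are the elements of $\g$, and horns of dimension at least $2$ have unique fillers. So we obtain the nerve of a group.

Consider the free complete $\sL^\kappa$-algebra on two cycles $a,b$ of degree $1$. It is concentrated in positive degrees, so $a$ and $b$ are edges. Fill the horn $\Lambda^2_1$ which they form, with top coefficient $0$. The third edge has degree $1$, so it only involves binary trees, and is of the form $\sum_k\kappa_k^{-1}\tau_k(a,b)$. By naturality, this series is the group law of every $\g$.

Now take for $\g$ the free complete rational Lie algebra on $a,b$. As in the proof of Theorem \ref{thm:main}(3), a conjugation gives an isomorphism of $\MC_\Psi(\g\otimes C_\bullet)$ with $\MC(\g\otimes C_\bullet)$. It changes an edge by iterated brackets of its coefficient with itself, and these vanish. So the group law is $\BCH$. The claim on $\tau_k$ follows, because the free Lie ring is torsion-free.
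\end{proof}

\begin{corollary}
If $\g$ is a Lie algebra of class less than $p$ over $\Z_{(p)}$, then $R_\bullet(\g)$ is the nerve of its Lazard group. If $\h$ is a Lie algebra over $\Z_p$ which is free of finite rank, then $R_\bullet(q\h)$ is the nerve of the uniform pro-$p$ group with Lie algebra $q\h$.
\end{corollary}

\begin{proof}
Both groups are defined by the series $\BCH$, see \cite{Laz54} and \cite[Ch.~9]{DDMS99}. Apply Lemma \ref{lem:bch}.
\end{proof}

\subsection{Optimality of the denominators}

\begin{theorem}
Let $\kappa$ be an admissible sequence such that $\sL^\kappa\otimes\sZ$ has a normalized Maurer--Cartan series. Then $\mu_k$ divides $\kappa_k$ for all $k$. In particular, $v_p(\kappa_k)\ge v_p(\delta_k)$ whenever $p=2$ or $k<p^p$.
\end{theorem}

\begin{proof}
The part of the free Lie ring of degree $p-1$ in $a$ and degree $1$ in $b$ is generated by $\mathrm{ad}_a^{p-1}b$. The coefficient of this element in $\BCH_p$ is, up to sign, the $(p-1)$st Bernoulli number divided by $(p-1)!$. It has $p$-adic valuation $-1$ by the von Staudt--Clausen theorem. By Lemma \ref{lem:bch}, $p$ divides $\kappa_p$.

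Write $k-1=r(p-1)+t$ with $0\le t<p-1$. By admissibility, $\kappa_p^r\kappa_{t+1}$ divides $\kappa_k$. Hence $v_p(\kappa_k)\ge r=v_p(\mu_k)$.
\end{proof}

\begin{remark}
In particular, no universal equation of this kind is $p$-integral in arity $p$. The bound on the nilpotency class in the tame case is therefore the best possible for such equations.
\end{remark}

\end{document}
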